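# Sharp rates and the Gaussian–stable transition for the Gilbert graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the length-power functionals of the Gilbert graph by one explicit infinitely divisible law, for every nonzero power and uniformly in the connection radius. This gives the exact order of their distance to the Gaussian laws in all regimes, and rates in all the stable limit theorems. It also settles the critical case left open by Reitzner, Schulte and Thäle: the limit is the sum of independent Gaussian and stable variables. Unless the graph is nearly complete, the bounds hold in total variation.

## 1. Introduction

Let $W\subset\mathbb R^d$ be a convex body of diameter $D$, scaled to have volume 1. Let $\eta$ be a Poisson process of intensity $t$ in $W$. For $0<\delta\le D$ and $\tau\in\mathbb R$, consider
$$L=\sum_{\{x,y\}\subset\eta}|x-y|^\tau\,\mathbf 1\{0<|x-y|\le\delta\}.$$
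With $\kappa_d$ the volume of the unit ball, put
$$n=\tfrac12\kappa_dt^2\delta^d,\qquad \lambda=n/t,\qquad \alpha=\begin{cases}d/|\tau|,&\tau<0,\\ \infty,&\tau\ge0.\end{cases}$$
Up to constants, $n$ is the mean number of edges and $\lambda$ is the mean degree. The number $\alpha$ is the tail index of an edge weight.

### Previous results

Reitzner, Schulte and Thäle [1] study the limit $\delta\to0$, $n\to\infty$. They prove a central limit theorem for $\alpha\ge2$ and a stable limit theorem for $\alpha\le1$. For $1<\alpha<2$, the limit is Gaussian if $n^{2-2/\alpha}/t\to\infty$ and stable if this ratio tends to zero. The critical case is left open [1, Remark 5.7]. Their multivariate theorems in this setting treat vectors that are entirely Gaussian or entirely stable. For $\alpha>4$ they obtain the Kolmogorov rate $\min(n,t)^{-1/2}$ and note that it is optimal.

The best further results known to me are these.

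* For $2<\alpha\le4$, Trauthwein [2] obtains the rate $\min(n,t)^{-1+2/\alpha+o(1)}$ and leaves its optimality open. See [3] for a multivariate version. The sharpened inequalities of [4] need fourth moments.
* For constant $\lambda$, general results on local dependence apply. Chen and Shao [5] give Kolmogorov upper bounds under moments of order in $(2,3]$. Cong and Xia [6] give the total variation rate $t^{-1/2}$ under third-moment and non-singularity hypotheses.
* For $\alpha<1$, Decreusefond, Schulte and Thäle [7, Corollary 7.10] give a polynomial upper bound for stable approximation when all pairs are joined.

A transition with independent Gaussian and stable parts was recently found in a different model [8].

### New results

Constants depend only on $W$ and $\tau$. We write $\lesssim$ and $\asymp$ for inequalities up to such constants. Throughout, $n\ge n_0$ for a large constant $n_0$, so $t\gtrsim\sqrt n$ is also large. We do not assume $\delta\to0$.

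**In Theorems 1–3, $\tau\ne0$ and $\mathsf d$ denotes the Kolmogorov distance $d_K$. If $\delta^d\log t\le c_0$, for a suitable constant $c_0>0$, they also hold with $\mathsf d$ equal to the total variation distance.** This condition allows mean degrees up to order $t/\log t$.

Write $S=\delta^{-\tau}L=\sum_{\{x,y\}}f(x,y)$, where $f(x,y)=(|x-y|/\delta)^\tau\mathbf 1\{0<|x-y|\le\delta\}$. Let $\nu$ be the image of $\frac12t^2\,dx\,dy$ on $W^2$ under $f$, restricted to $(0,\infty)$. Let $P$ be compound Poisson with Lévy measure $\nu$, and let $N$ be a standard Gaussian independent of everything else. Put $h(x)=\int_Wf(x,y)\,dy$ if $\alpha>1$, and $h=0$ otherwise. Define
$$V=t^3\int_Wh^2,\qquad \sigma^2=V+\begin{cases}n,&\alpha>2,\\ n\log n,&\alpha=2,\\ n^{2/\alpha},&\alpha<2,\end{cases}\qquad \varepsilon=\begin{cases}\lambda/\sigma,&\alpha>1,\\ t^{-1}\log^2(e^2n),&\alpha=1,\\ t^{-1},&\alpha<1.\end{cases}$$
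For $\alpha>1$ we shall see that $V\asymp t\lambda^2$. Hence $\varepsilon\lesssim t^{-1/2}$ in every case.

**Theorem 1 (uniform approximation).** $\ \mathsf d(S,\,P+\sqrt V N)\lesssim\varepsilon+e^{-cn}$.

**Theorem 2 (exact Gaussian rate).**
$$\inf_{\mu\in\mathbb R,\ s>0}\mathsf d(L,\mu+sN)\ \asymp\ r:=t^{-1/2}+\begin{cases}n\sigma^{-3},&\alpha>3,\\ n\sigma^{-3}\log\sigma,&\alpha=3,\\ n\sigma^{-\alpha},&\alpha<3.\end{cases}$$
If $\alpha>2$, then also $\mathsf d\big((L-\mathbb EL)/\sqrt{\operatorname{Var}L},\,N\big)\asymp r$.

Thus the rate $\min(n,t)^{-1/2}$ of [1] holds in all regimes exactly when $\tau>-d/3$. For bounded $\lambda$, the true rate is $n^{-1/2}\log n$ at $\alpha=3$, $n^{1-\alpha/2}$ for $2<\alpha<3$, and $1/\log n$ at $\alpha=2$. In particular, the exponent in [2] is not optimal for any $2<\alpha<4$.

For the stable case, put $\rho=\delta n^{-1/d}\asymp t^{-2/d}$. Let $b=\mathbb ES$ if $\alpha>1$ and $b=0$ if $\alpha<1$. If $\alpha=1$, let $b$ be the expected contribution to $S$ of the edges longer than $\rho$. Let $I_\alpha$ be $\emptyset$, $[1,\infty)$ or $(0,\infty)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $\alpha<2$ and a unit Poisson process $\zeta$ on $(0,\infty)$, set
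$$X=\frac{S-b}{n^{1/\alpha}},\qquad Z_\alpha=\lim_{M\to\infty}\Big(\sum_{x\in\zeta,\,x\le M}x^{-1/\alpha}-\int_{I_\alpha\cap(0,M]}x^{-1/\alpha}dx\Big),\qquad v=\frac V{n^{2/\alpha}}.$$
Up to the factor $(2/\kappa_d)^{\tau/d}$, $X$ and $Z_\alpha$ are the normalized functional and the stable limit of [1].

Let $p=1/\alpha$ if $\alpha<1$ and $p=2/\alpha$ if $1\le\alpha<2$. Let $\ell=\log n$ if $p=1+1/d$, and $\ell=1$ otherwise. Put
$$r_1=n^{1-p}+t^{-2/d}\ell,\qquad r_2=v+\varepsilon.$$
For $1<\alpha<2$ we have $r_2\asymp n^{2-2/\alpha}/t$.

**Theorem 3 (stable and critical regimes).** Let $\alpha<2$.

(a) $\mathsf d(X,\,Z_\alpha+\sqrt vN)\lesssim r_1+\varepsilon$, and $\mathsf d(X,Z_\alpha)\lesssim r_1+r_2$.

(b) If $\alpha<1$, then $\mathsf d(X,Z_\alpha)\asymp r_1+r_2$. If $1\le\alpha<2$, the same holds eventually along any sequence with $r_1+r_2\to0$ and $r_1/r_2\to0$ or $\infty$.

Part (a) settles the open case of [1]. Suppose that $-d<\tau<-d/2$, $\delta\to0$ and $t^{3+4\tau/d}\delta^{2(d+\tau)}\to c_*\in(0,\infty)$. Then $V\sim t^3\big(d\kappa_d\delta^d/(d+\tau)\big)^2$, so
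$$t^{2\tau/d}(L-\mathbb EL)\ \xrightarrow{\ d\ }\ \Big(\frac2{\kappa_d}\Big)^{\tau/d}Z_\alpha+\frac{d\kappa_d\sqrt{c_*}}{d+\tau}\,N,$$
with independent summands. As an example of (b), for $\delta=D$ and $\tau=-2d$ the exact Kolmogorov rate is $t^{-\min(1,2/d)}$.

**Theorem 4 (joint limit for arbitrary powers).** Let $\tau_1,\dots,\tau_m\in\mathbb R$, with zero allowed, and index the objects above accordingly. Let $n\to\infty$. Suppose that $n^{1/\alpha_j}/\sigma_j\to a_j$ whenever $\alpha_j<2$, and that
$$\frac1{\sigma_j\sigma_k}\Big(t^3\int_Wh_jh_k+\mathbf 1\{\alpha_j,\alpha_k\ge2\}\,\frac{t^2}2\iint_{|x-y|>\rho}f_jf_k\Big)\to\Sigma_{jk}.$$
These quantities are bounded, so this always holds along a subsequence. Then
$$\big((S_j-b_j)/\sigma_j\big)_j\ \xrightarrow{\ d\ }\ \mathbf N_\Sigma+(a_jZ_{\alpha_j})_j.$$
Here the $Z_{\alpha_j}$ are built from the same $\zeta$, and $a_jZ_{\alpha_j}=0$ if $\alpha_j\ge2$. The centred Gaussian vector $\mathbf N_\Sigma$ has covariance $\Sigma$ and is independent of $\zeta$.

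**Method.** The function $\phi(\theta)=\mathbb Ee^{i\theta S}$ is the partition function of a gas with an imaginary pair potential. Its Mayer series converges at the relevant frequencies even when the graph is dense and the weights have no mean. Cluster expansions are a classical route to limit theorems [9]. We estimate the expansion in an algebra of measures, which gives total variation bounds.

## 2. Preliminaries

### Edge weights

This subsection also applies to $\tau=0$. Let $\gamma(s)$ be the average of $|W\cap(W+se)|$ over unit vectors $e$. If $l_e\le D$ denotes chord length in direction $e$, then $|W\setminus(W+se)|=\int_{e^\perp}\min(s,l_e)$. So $\gamma$ is nonincreasing and $1-\gamma(s)\asymp s$ on $[0,D]$. Also $\gamma(D/2)>0$.

By polar coordinates, $\nu$ is the image of $\bar\gamma(x)\,dx$ under $x\mapsto(x/n)^{\tau/d}$, where $\bar\gamma(x)=\gamma(\rho x^{1/d})\mathbf 1\{0<x\le n\}$. We have
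$$1-\bar\gamma(x)\asymp\rho x^{1/d}\ \text{ on }(0,n],\qquad \bar\gamma\asymp1\ \text{ on }(0,2^{-d}n].\tag{1}$$
Let $Y=U^{\tau/d}$ with $U$ uniform on $(0,1)$. For $F\ge0$ with $F(0)=0$,
$$t\int_WF(f(x,y))\,dy\le2\lambda\,\mathbb EF(Y),\qquad \int F\,d\nu\le n\,\mathbb EF(Y).\tag{2}$$
For $\alpha>1$, (2) gives $th\lesssim\lambda$, while (1) gives $t\int h\gtrsim\lambda$. Hence $V\asymp t\lambda^2$ and $t^4\int h^3\asymp t\lambda^3$.

For $k=1,2,3$, put $m_k(T)=\mathbb E\min(1,TY)^k$. This is nondecreasing in $T$, and $m_k(2T)\le2^km_k(T)$. For $0<T\le1$, direct integration gives
$$m_k(T)\asymp\begin{cases}T^k,&\alpha>k,\\ T^k\log(e/T),&\alpha=k,\\ T^\alpha,&\alpha<k.\end{cases}\tag{3}$$
For fixed $0\le a<\alpha$ and $T\le1$, it also gives
$$\mathbb E[(TY)^a;\,TY>1]\lesssim\mathbb P(TY>1)\le m_3(T)\le m_2(T).\tag{4}$$
By (1), for $T\le T_0:=2^{-|\tau|-1}$,
$$T^k\int_{y\le1/T}y^k\,\nu(dy)\asymp n\,m_k(T).\tag{5}$$
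Set $q(T)=nm_2(T)+VT^2$ and $\beta=\min(\alpha,1)$. From (3) and the definition of $\sigma$,
$$q(1/\sigma)\asymp1,\qquad q(T')\gtrsim(T'/T)^\beta q(T)\quad(0<T\le T'\le1).\tag{6}$$
The logarithm of the characteristic function of $P+\sqrt VN$ is
$$\psi(\theta)=\int(e^{i\theta y}-1)\,\nu(dy)-V\theta^2/2.$$

### An algebra of Fourier transforms

Let $\mathcal B$ be the Banach algebra of Fourier transforms of finite complex measures on $\mathbb R$, with the total variation norm $\|\cdot\|$. This norm is invariant under dilations, and characteristic functions have norm 1. By Cauchy–Schwarz and Plancherel,
$$\|F\|\lesssim\|F\|_{L^2}+\|F'\|_{L^2}.\tag{7}$$
Let $\mathcal B_T$ consist of the restrictions to $[-T,T]$, with the quotient norm $\|\cdot\|_T$. It is a Banach algebra whose norm dominates the supremum norm. If $H\in\mathcal B$ vanishes outside $[-T,T]$, then $\|HF\|\le\|H\|\,\|F\|_T$.

Scaling gives $\|\theta\|_T\lesssim T$. Taylor's formula with integral remainder therefore gives, for $y\ge0$ and $k\le3$,
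$$\Big\|e^{i\theta y}-\sum_{j<k}\frac{(i\theta y)^j}{j!}\Big\|_T\lesssim(Ty)^k.$$
In particular,
$$\|e^{i\theta y}-1\|_T\lesssim\min(1,Ty),\qquad\|e^{i\theta y}-1-i\theta y\|_T\lesssim\min(Ty,T^2y^2).\tag{8}$$
The integrals below are Bochner integrals in $\mathcal B_T$, or mixtures of measures in $\mathcal B$, so the triangle inequality applies to them.

Fix a smooth even $\chi$ equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\chi_T=\chi(\cdot/T)$ and $\pi_T=\chi_T-\chi_{T/2}$. Then $\pi_T$ is supported in $T/4\le|\theta|\le T$.

## 3. The cluster expansion

Let $g:W^2\to\mathbb C$ be symmetric and measurable, with $|1+g|\le1$. Define
$$z_j=t\sup_x\int_W|g(x,y)|^j\,dy,\qquad \Lambda_k=\frac{t^k}{k!}\int_{W^k}\sum_{H}\prod_{ij\in H}g(x_i,x_j)\,dx,$$
where $H$ runs over the connected graphs on $\{1,\dots,k\}$. With $G(x)=\int_Wg(x,y)\,dy$,
$$\Lambda_2=\frac{t^2}2\int G,\qquad \Lambda_3=\frac{t^3}2\int G^2+\frac{t^3}6\iiint g(x,y)g(y,z)g(z,x).$$

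**Lemma 5.** If $z_1\le1/(2e)$, then
$$\mathbb E\prod_{\{x,y\}\subset\eta}(1+g(x,y))=\exp\sum_{k\ge2}\Lambda_k,\qquad |\Lambda_k|\le te^kz_1^{k-1}.$$
For $k=3,4$, each graph containing a cycle contributes $O(tz_1^{k-2}z_2)$ to $\Lambda_k$. For $g=e^{i\theta f}-1$, the bounds also hold with absolute values replaced throughout by $\|\cdot\|_T$ or by $\|\cdot\|$.

*Proof.* We use Penrose's tree-graph identity [10], with the minimal spanning tree scheme of [11]. Order the edges of the complete graph. Given a spanning tree $\mathcal T$, let $\mathcal T^+$ consist of the other edges that come after every edge of the tree path joining their endpoints. The connected graphs with minimal spanning tree $\mathcal T$ are exactly those between $\mathcal T$ and $\mathcal T\cup\mathcal T^+$. Thus
$$\sum_H\prod_Hg=\sum_{\mathcal T}\prod_{\mathcal T}g\prod_{\mathcal T^+}(1+g).$$
Bound the last product by 1 and integrate out leaves one at a time. Cayley's formula gives $|\Lambda_k|\le tz_1^{k-1}k^{k-2}/k!\le te^kz_1^{k-1}$.

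Decomposing graphs into components gives the formal power series identity
$$\sum_{k\ge0}\frac{(st)^k}{k!}\int_{W^k}\prod_{i<j}(1+g(x_i,x_j))\,dx=\exp\Big(st+\sum_{k\ge2}s^k\Lambda_k\Big).$$
Both series converge for $|s|<2$. Take $s=1$ and multiply by $e^{-t}$.

For a graph on three or four vertices with a cycle, keep a connected spanning subgraph with exactly one cycle, and bound the other factors by 2. Integrate out the leaf, if there is one. Next integrate out one vertex of the cycle, which gives a factor $z_2$ by Cauchy–Schwarz. A tree remains.

These bounds use only submultiplicativity and the triangle inequality, so they hold for the norms too. ∎

For $0<T\le1$, let $\omega(T)$ equal $\lambda T$, $\lambda T\log^2(e^2/T)$ or $\lambda T^\alpha$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. Then $\omega$ is increasing, $\omega(T)/T$ is nonincreasing, and $\omega(1/\sigma)=\varepsilon$. Hence
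$$\omega(T)\le\varepsilon\max(1,\sigma T).\tag{9}$$
From now on, $g=e^{i\theta f}-1$ unless stated otherwise.

**Lemma 6.** If $T\le1$ and $\omega(T)$ is below a small constant, then on $[-T,T]$
$$\phi=e^{\psi+R},\qquad R=\frac{V\theta^2}2+\sum_{k\ge3}\Lambda_k,\qquad \|R\|_T\lesssim\omega(T)q(T).$$

*Proof.* By (2) and (8), in the norm $\|\cdot\|_T$ we have $z_j\lesssim\lambda m_j(T)$. In particular $z_1\lesssim\omega(T)$, so Lemma 5 applies. For $\alpha\le1$ we get $\|R\|_T\lesssim t\lambda^2m_1(T)^2\asymp\omega(T)q(T)$.

Let $\alpha>1$. By (2), (4) and (8),
$$t\sup_x\int_W\|g-i\theta f\|_T\,dy\lesssim\lambda m_2(T).\tag{10}$$
Factor $G^2+\theta^2h^2=(G-i\theta h)(G+i\theta h)$, and bound the triangle by Lemma 5. This gives
$$\|\Lambda_3+V\theta^2/2\|_T\lesssim\lambda T\cdot nm_2(T).\tag{11}$$
Finally, $\sum_{k\ge4}\|\Lambda_k\|_T\lesssim t\lambda^3T^3\asymp\lambda T\cdot VT^2$. ∎

**Lemma 7.** For $0<T\le1$,
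$$\|(1-\chi_T)e^{\psi/2}\|+\|\pi_Te^{\psi/2}\|\lesssim e^{-cq(T)}.$$
Also $\|(1-\chi)e^{\Lambda_2}\|\lesssim e^{-cn}$.

*Proof.* Since $\pi_T=(1-\chi_{T/2})-(1-\chi_T)$, it suffices to treat $1-\chi_T$.

First let $T_0/2\le T\le1$. Since $\tau\ne0$, (1) gives $\nu/2\ge m\,p_0(y)\,dy$ with $m\asymp n$ and a fixed smooth, compactly supported probability density $p_0$. So $e^{\Lambda_2/2}$ is a characteristic function times
$$e^{m(\hat p_0-1)}=e^{-m}+e^{-m}(e^{m\hat p_0}-1).$$
For $|\theta|\ge T_0/4$ we have $|\hat p_0|\le1-c$. There the last summand and its derivative are bounded by $me^{-cm}(|\hat p_0|+|\hat p_0'|)$. By (7), $\|(1-\chi_T)e^{\Lambda_2/2}\|\lesssim e^{-cn}$, which also gives the second assertion. Moreover $\|(1-\chi_T)e^{-V\theta^2/4}\|\lesssim e^{-cV}$, trivially for $V\le1$ and by (7) otherwise. As $q(T)\asymp n+V$, the better of these two bounds proves the claim.

Now let $T\le T_0$. Then $e^{\psi/2}$ is a characteristic function times $e^{\psi_0/2}$, where
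$$\psi_0(\theta)=\int_{y\le1/T}(e^{i\theta y}-1-i\theta y)\,\nu(dy)-V\theta^2/2.$$
On the support of $\pi_T$, (5) gives $\operatorname{Re}\psi_0\le-cq(T)$ and $T|\psi_0'|\lesssim q(T)$. Rescaling and (7) give $\|\pi_Te^{\psi/2}\|\lesssim e^{-cq(T)}$.

Finally, for $T<T_0/2$ write $1-\chi_T=(1-\chi_{2^JT})+\sum_{j=1}^J\pi_{2^jT}$ with $2^JT\in[T_0/2,T_0]$. If $q(T)\ge1$, sum the bounds using (6). If $q(T)<1$, the claim is trivial. ∎

Evaluating at $|\theta|=T$ shows that $|e^{\psi(\theta)}|\lesssim e^{-cq(|\theta|)}$ for $|\theta|\le1$.

## 4. Proof of Theorem 1

Let $c_1$ be a small constant, and let $T_*$ be the largest $T\le1$ with $\omega(T)\le c_1$. We have $\|e^R-1\|_T\le\|R\|_Te^{\|R\|_T}$. If $c_1$ is small enough, Lemmas 6 and 7 and (9) therefore give, for $T\le T_*$,
$$\|\pi_T(\phi-e^\psi)\|+|\phi(T)-e^{\psi(T)}|\lesssim\varepsilon(1+\sigma T)\,q(T)e^{-cq(T)}.\tag{12}$$
Lemma 6 also shows that $\|\chi_T(\phi-e^\psi)\|\to0$ as $T\to0$. Summing (12) over $T=2^{-j}T_*$ with the help of (6), we obtain
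$$\|\chi_{T_*}(\phi-e^\psi)\|\lesssim\varepsilon.\tag{13}$$

**Case $T_*=1$.** Here $\lambda\le c_1$. Lemma 5 applies in the full norm with $z_1\le4\lambda$, so $\sum_{k\ge3}\|\Lambda_k\|\lesssim t\lambda^2\le c_1n$. For small $c_1$, Lemma 7 gives
$$\|(1-\chi)\phi\|+\|(1-\chi)e^\psi\|\lesssim e^{-cn}.$$
With (13), this proves the theorem in total variation.

**Case $T_*<1$.** Now $\omega(T_*)=c_1$ and $\lambda\gtrsim1$. Since $\varepsilon<c_1$ for large $n_0$, (9) gives $\sigma T_*\gtrsim1/\varepsilon$. Esseen's smoothing and concentration inequalities [12, Chapters V and III] state together that, for any random variables $A,B$ and any $T>0$,
$$d_K(A,B)\lesssim\int_0^T\frac{|\phi_A(\theta)-\phi_B(\theta)|}\theta\,d\theta+\frac1T\int_0^T|\phi_B(\theta)|\,d\theta.$$
Take $T=T_*$. By (12) and (6), the two terms are $O(\varepsilon)$ and $O(1/(\sigma T_*))=O(\varepsilon)$. This proves the Kolmogorov bound.

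For total variation, Lemma 7 gives $\|(1-\chi_{T_*})e^\psi\|\lesssim e^{-c(\sigma T_*)^\beta}\lesssim\varepsilon$. Since $\varepsilon\gtrsim1/t$, the next lemma completes the proof.

**Lemma 8.** If $T_*<1$ and $\delta^d\log t\le c_0$, with $c_0$ small, then $\|(1-\chi_{T_*})\phi\|\lesssim1/t$.

*Proof.* Take $M\gtrsim\delta^{-d}$ cubes $x_j+Q$ from a grid of side $3\delta$, whose $\delta$-neighbourhoods lie in $W$.

*Step 1: $|\phi(\theta)|\le e^{-c\delta^{-d}}$ for $|\theta|\ge T_*/4$.* We use symmetrization, as in Götze [13]. Split $\eta$ into independent processes $\eta_1,\eta_2$ of intensity $t/2$, and let $\eta_2'$ be a further independent copy. Put
$$H(x)=\sum_{y\in\eta_2}f(x,y)-\sum_{y\in\eta_2'}f(x,y).$$
Start from $|\phi|^2\le\mathbb E\,|\mathbb E[e^{i\theta S}\mid\eta_1]|^2$. Expand the square using $\eta_2'$, and integrate over $\eta_1$ first. This gives
$$|\phi(\theta)|^2\le\mathbb E\exp\Big(-\frac t2\int_W(1-\cos\theta H(x))\,dx\Big).$$
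For fixed $x\in Q$, the variables $H(x+x_j)$ are independent copies of a variable $H_0$ with $\mathbb Ee^{isH_0}=\exp(-2\lambda\,\mathbb E(1-\cos sY))$. Put $\lambda'=t|Q|/2\asymp\lambda$. Restricting the integral to the cubes and applying Jensen's inequality in $x\in Q$, we get
$$|\phi(\theta)|^2\le\big(\mathbb Ee^{-\lambda'(1-\cos\theta H_0)}\big)^M.$$

For all real $s$ we have $\mathbb E(1-\cos sY)\gtrsim m_2(|s|)$. For small $s$ this follows as in (5). For the remaining $s$ it holds because $Y$ has a density. Let $A$ be the difference of two independent Poisson variables of mean $\lambda'/2$, independent of $H_0$. Then
$$\mathbb Ee^{-\lambda'(1-\cos\theta H_0)}=\mathbb Ee^{iA\theta H_0}\le\mathbb Ee^{-c\lambda m_2(|A\theta|)}.$$
Since $\lambda'\gtrsim1$, the Paley–Zygmund inequality gives $\mathbb P(A^2\ge\lambda'/2)\gtrsim1$. The equation $\omega(T_*)=c_1$ gives $\sqrt\lambda\,T_*\gtrsim\lambda^{-1/2}$ if $\alpha>1$, and $\sqrt\lambda\,T_*\gtrsim\lambda^{-1/\alpha}$ if $\alpha\le1$. In both cases $\lambda m_2(\sqrt\lambda\,T_*)\gtrsim1$. So the last expectation is at most $1-c$, which proves Step 1.

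*Step 2: smoothing by dilation.* Assume $0\in W$, and let $1-t^{-3}\le a\le1$. The intensities of $\eta$ and of its dilate $a\eta$ differ by $O(t^{-2})$ in $L^1$, so their laws differ by $O(t^{-2})$ in total variation. Also $S(a\eta)=a^\tau S(\eta)$ unless some pair has distance in $(\delta,\delta/a]$, which has probability $O(1/t)$. Hence $d_{TV}(S,\xi S)\lesssim1/t$, where $\xi$ is independent of $S$ and uniform between 1 and $(1-t^{-3})^\tau$.

Each cube, independently and with probability $\gtrsim1$, contains a pair at distance in $[\delta/2,\delta]$. So $\mathbb P(S<2^{-|\tau|})\le e^{-c\delta^{-d}}$. Put $\tilde\phi(\theta)=\mathbb E[e^{i\theta\xi S};\,S\ge2^{-|\tau|}]$. Then
$$\|\phi-\tilde\phi\|\lesssim t^{-1}+e^{-c\delta^{-d}}.$$
Conditioning on $\xi$ and on $S$ in turn gives
$$|\tilde\phi(\theta)|\lesssim\min\big(e^{-c\delta^{-d}},\,t^3/|\theta|\big)\qquad(|\theta|\ge T_*/2).$$
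Thus $(1-\chi_{T_*})\tilde\phi$ is the Fourier transform of an integrable function $F$ with $\|F\|_{L^2}^2\lesssim t^3e^{-c\delta^{-d}}$.

By subadditivity, $\mathbb ES^{\beta/2}\le\int y^{\beta/2}\,d\nu\lesssim t^2$. The inverse Fourier transform of $\chi$ is a Schwartz function, and $1/T_*\lesssim\sigma$ is at most a fixed power of $t$. Hence $\int_{|x|>t^B}|F|\lesssim1/t$ for a large constant $B$. By Cauchy–Schwarz,
$$\int_{|x|\le t^B}|F|\lesssim t^{(B+3)/2}e^{-c\delta^{-d}/2}.$$
None of these constants depends on $c_0$. Taking $c_0$ small makes all the errors $O(1/t)$. ∎

## 5. Upper bounds in Theorems 2 and 3

**Lemma 9.** Let $\psi_1$ be the exponent of an infinitely divisible law. Suppose that, for all $T\le1$,
$$\|(1-\chi_T)e^{\psi_1/2}\|\lesssim e^{-c(\sigma T)^\beta},\qquad\|\psi_1-\psi\|_T\lesssim a\big((\sigma T)^{\beta/2}+(\sigma T)^3\big).$$
Then $\|e^{\psi_1}-e^\psi\|\lesssim a+e^{-c\sigma^\beta}$.

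*Proof.* By Lemma 7 and (6), $\psi$ also satisfies the first hypothesis. In the identity
$$e^{\psi_1}-e^\psi=(\psi_1-\psi)\int_0^1e^{s\psi_1+(1-s)\psi}\,ds,$$
the integrand is a characteristic function times $e^{\psi/2}$ or $e^{\psi_1/2}$. Therefore
$$\|\pi_T(e^{\psi_1}-e^\psi)\|\lesssim a\big((\sigma T)^{\beta/2}+(\sigma T)^3\big)e^{-c(\sigma T)^\beta},$$
and $\|\chi_T(e^{\psi_1}-e^\psi)\|\to0$ as $T\to0$. Sum over $T=2^{-j}$, $j\ge0$, and use the first hypothesis at $T=1$ for the remaining frequencies. ∎

**Upper bound in Theorem 2.** Put $a=nm_3(1/\sigma)$, so that $r\asymp t^{-1/2}+a$ by (3). Choose
$$\mu_0=\int_{y\le\sigma}y\,d\nu,\qquad s_0^2=V+\int_{y\le\sigma}y^2\,d\nu,\qquad\psi_1=i\mu_0\theta-s_0^2\theta^2/2.$$
By (5) and (6), $s_0\asymp\sigma$. The first hypothesis of Lemma 9 is then trivial for $\sigma T\le1$, and follows from (7) after rescaling otherwise. Taylor's formula, (4) and (5) give
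$$\|\psi_1-\psi\|_T\lesssim\int_{y\le\sigma}(Ty)^3\,d\nu+\int_{y>\sigma}(Ty)^{\beta/2}\,d\nu\lesssim a\big((\sigma T)^3+(\sigma T)^{\beta/2}\big).\tag{14}$$
Since $\sigma$ is at most a fixed power of $n$, we have $e^{-cn}+e^{-c\sigma^\beta}\lesssim\sigma^{-3}\lesssim a$. Theorem 1 and Lemma 9 yield
$$\mathsf d(S,\mu_0+s_0N)\lesssim r.\tag{15}$$
For $\alpha>2$, the Mecke formula gives $\mathbb ES=\int y\,d\nu$ and $\operatorname{Var}S=V+\int y^2\,d\nu$. By (4), these differ from $\mu_0$ and $s_0^2$ by $O(a\sigma)$ and $O(a\sigma^2)$. Using them instead changes the Gaussian law by $O(a)$ in total variation.

**Proof of Theorem 3(a).** Put $u=n^{1/\alpha}\theta$ and
$$k_u(x)=e^{iux^{-1/\alpha}}-1-iux^{-1/\alpha}\mathbf 1\{x\in I_\alpha\}.$$
Then $\psi=ib\theta+\int k_u\bar\gamma-V\theta^2/2$. Let $\psi_1$ be the exponent of $b+n^{1/\alpha}Z_\alpha+\sqrt VN$. The difference
$$\psi_1-\psi=\int_0^\infty k_u(x)(1-\bar\gamma(x))\,dx$$
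is itself an infinitely divisible exponent. So $\psi_1$ inherits the first hypothesis of Lemma 9 from $\psi$.

Recall that $n^{1/\alpha}\le\sigma$. By (8), $\|k_u(x)\|_T$ is at most a constant times $(\sigma T)^{\beta/2}+(\sigma T)^3$, multiplied by

* $x^{-p}$ if $x\ge1$;
* $x^{-1/2}$ if $x<1$ and $\alpha\le1$;
* $x^{-1/\alpha}$ if $x<1$ and $\alpha>1$.

By (1), the range $x<1$ contributes $O(\rho)$, while
$$\int_1^\infty x^{-p}(1-\bar\gamma(x))\,dx\asymp n^{1-p}+\rho\int_1^nx^{1/d-p}\,dx\asymp r_1.\tag{16}$$
In the last step we used $\rho n^{1/d}=\delta\le D$ when $p<1+1/d$. Lemma 9 with $a=r_1$ and Theorem 1 prove the first bound, since the exponential terms are $O(n^{1-p})$.

A stable density has an integrable second derivative. Hence $d_{TV}(Z_\alpha+\sqrt vN,Z_\alpha)\lesssim v$, which gives the second bound. ∎

## 6. Lower bounds

It suffices to treat $d_K$.

**Lemma 10.** Fix a smooth $w$ supported in $[-1,1]$. Suppose that, on its support, $\phi_A=\phi_Be^J$ with $|J|\lesssim a\le1$, and that $1/\phi_B$ and its first two derivatives are $O(1)$. Then
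$$\Big|\int wJ\Big|\lesssim d_K(A,B)+a^2.$$

*Proof.* Let $F(x)=\int e^{iux}w(u)/\phi_B(u)\,du$. Two integrations by parts give $|F'(x)|\lesssim(1+x^2)^{-1}$. Hence
$$\Big|\int w\,(e^J-1)\Big|=|\mathbb EF(A)-\mathbb EF(B)|\lesssim d_K(A,B).$$
Finally, $e^J-1=J+O(a^2)$. ∎

### Lower bound in Theorem 2

Suppose that the bound fails for every choice of $n_0$. Then there is a sequence with $n\to\infty$ and $d_K(S,\mu+sN)=o(r)$. Note that $r\lesssim1$ by (6).

If $r\asymp1$ along a subsequence, then $\alpha<2$ and $v$ is bounded there. By Theorem 3(a), $X$ has a subsequential limit $Z_\alpha+\sqrt{v_\infty}N$. This law is not Gaussian, but it would be a weak limit of Gaussian laws, which is impossible. So $r\to0$, and in particular $\alpha>1$.

By (15), $d_K(\mu+sN,\mu_0+s_0N)=O(r)$. Comparing distribution functions at $\mu_0$ and $\mu_0+s_0$ gives $|\mu-\mu_0|+|s-s_0|=O(r\sigma)$. Put $\theta=u/\sigma$ with $|u|\le1$, and
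$$J(u)=\psi(\theta)+R(\theta)-i\mu\theta+s^2\theta^2/2.$$
By (14) and Lemma 6, $J=O(r)$. Lemma 10, applied to $(S-\mu)/\sigma$ and $sN/\sigma$, shows that for every fixed $w$
$$\int wJ=o(r).\tag{17}$$

We choose $w$ so that all the leading terms have the same sign. Let $k$ be the characteristic function of a smooth even density supported in $[-\frac12,\frac12]$, and put $K(y)=y^3k(y)^2$. Then $K(y)=\int w(u)\sin(uy)\,du$ for a real, odd, smooth $w$ supported in $[-1,1]$. Differentiating at zero gives $\int uw=0$ and $\int u^3w=-6$. We have $K\ge0$ on $[0,\infty)$ and $K(y)\gtrsim y^3$ on $[0,1]$. By (5),
$$\int w(u)\operatorname{Im}\psi(u/\sigma)\,du=\int K(y/\sigma)\,\nu(dy)\gtrsim nm_3.\tag{18}$$
Here and in the rest of this proof, $m_j=m_j(1/\sigma)$.

Next we expand $\operatorname{Im}R$, uniformly in $|u|\le1$. We have $z_1\lesssim\lambda/\sigma\lesssim t^{-1/2}$ and $z_2\lesssim\lambda m_2\lesssim1/t$.

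*Terms with $k\ge4$.* By Lemma 5, the terms with $k\ge5$ and the graphs with cycles in $\Lambda_4$ contribute $O(1/t)$. In the trees of $\Lambda_4$, replacing each $g$ by $i\theta f$ costs $O(1/t)$ by (10). Thus
$$\sum_{k\ge4}\Lambda_k=-iA_4u^3+O(1/t),\qquad A_4\ge\frac{t^4}{6\sigma^3}\int h^3\gtrsim t\lambda^3\sigma^{-3}.$$
The lower bound for $A_4$ keeps only the four stars, which is allowed because $f\ge0$.

*The term $\Lambda_3$ for $\alpha\le2$.* By (11) and (3),
$$|\operatorname{Im}\Lambda_3|\lesssim t^{-1/2}nm_2\lesssim t^{-1/2}(\log t)\,nm_3=o(r).$$

*The term $\Lambda_3$ for $\alpha>2$.* By (2) and dominated convergence, $t\sup_x\int|g-i\theta f|^2\,dy=o(\lambda\sigma^{-2})$. Use this, (10) and $\operatorname{Re}g=-|g|^2/2$ to get
$$t\operatorname{Re}G=-\frac{t\theta^2}2\int f^2\,dy+o(\lambda\sigma^{-2}),\qquad t\operatorname{Im}G=t\theta h+O(\lambda\sigma^{-2}).$$
In the triangle, replace the factors $g$ by $i\theta f$ one at a time. By (10) and Cauchy–Schwarz this costs $O(t\lambda^2\sigma^{-4})$. Since $\operatorname{Im}G^2=2\operatorname{Re}G\operatorname{Im}G$, we obtain
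$$\operatorname{Im}\Lambda_3=-A_3u^3+o(t\lambda^2\sigma^{-3}),\qquad A_3\ge0.$$
The error is $o(r)$, because $t\lambda^2\sigma^{-3}=\varepsilon n\sigma^{-2}\lesssim t^{-1/2}$.

Combining these estimates with (18) gives
$$\int w\operatorname{Im}J\ge c\,\big(nm_3+t\lambda^3\sigma^{-3}\big)-o(r).$$
If $V\ge\sigma^2/2$, then $t\lambda^3\sigma^{-3}\asymp t^{-1/2}$. Otherwise $nm_2\asymp1$, and Cauchy–Schwarz gives
$$1\lesssim(nm_1)(nm_3)\lesssim\sqrt t\,nm_3.$$
In both cases $nm_3+t\lambda^3\sigma^{-3}\gtrsim r$. This contradicts (17). ∎

The order $t^{-1/2}$ in Theorem 1 is therefore attained. Indeed, for $\alpha>3$ and $\lambda\to\infty$, the law of $P+\sqrt VN$ is within $O(n\sigma^{-3})=o(t^{-1/2})$ of a Gaussian law, while that of $S$ is not.

### Proof of Theorem 3(b)

Let $\alpha<1$. Apply Lemma 5 to $g=\exp(-f/n^{1/\alpha})-1\in[-1,0]$. Here $z_1\lesssim1/t$, so
$$\log\mathbb Ee^{-X}-\log\mathbb Ee^{-Z_\alpha}=\int_0^\infty(1-e^{-x^{-1/\alpha}})(1-\bar\gamma(x))\,dx+\Lambda_3+O(t^{-2}).$$
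The integral is $\gtrsim r_1$ by (16). Since $-1\le g\le0$ and $|\Lambda_2|\asymp1$,
$$\Lambda_3\ge\frac{t^3}3\int G^2\ge\frac{4\Lambda_2^2}{3t}\gtrsim\frac1t.$$
Both $X$ and $Z_\alpha$ are nonnegative, so
$$d_K(X,Z_\alpha)\ge\mathbb Ee^{-X}-\mathbb Ee^{-Z_\alpha}\gtrsim r_1+r_2.$$

Let $1\le\alpha<2$ and $r_1+r_2\to0$, so that $n\to\infty$ and $\sigma\sim n^{1/\alpha}$. For $u\in[\frac12,1]$, Lemma 6 gives $\phi_X=\phi_{Z_\alpha}e^{J_1+J_2}$, where
$$J_1=-\int k_u(1-\bar\gamma)=O(r_1),\qquad J_2=-vu^2/2+R(un^{-1/\alpha})=O(r_2).$$
By (16), $\operatorname{Re}J_1\gtrsim r_1$. We claim that $-\operatorname{Re}J_2\gtrsim r_2$.

For $\alpha>1$ this holds because $|R|\lesssim\varepsilon=o(v)$. For $\alpha=1$, (1) gives $\operatorname{Im}\Lambda_2=\int\sin(u/x)\bar\gamma(x)\,dx\gtrsim\log n$. Hence
$$t^3\int(\operatorname{Im}G)^2\ge4(\operatorname{Im}\Lambda_2)^2/t\gtrsim t^{-1}\log^2n.$$
Here $z_1\lesssim t^{-1}\log n$ and $z_2\lesssim t^{-1}$. So $t^3\int(\operatorname{Re}G)^2$, the triangle, and the terms with $k\ge4$ are all $O(t^{-1}\log n)$. This proves the claim.

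If $r_1/r_2$ tends to $0$ or $\infty$, one of $J_1,J_2$ dominates. Lemma 10, with a nonzero $w\ge0$ supported in $[\frac12,1]$, completes the proof. ∎

When $1\le\alpha<2$ and $r_1\asymp r_2$, the two real parts have opposite signs and may cancel. We claim no lower bound there.

## 7. Proof of Theorem 4

Fix $u\in\mathbb R^m$; constants may now depend on $u$ and on all the powers. Put $g_j=e^{iu_jf_j/\sigma_j}-1$ and $g=\prod_j(1+g_j)-1$. Then $|g|\le\sum|g_j|$ and $|g-\sum g_j|\lesssim\sum|g_j|^2$.

By (2), (3) and (6), $t\int|g_j|^2\,dy\lesssim1/t$ and $t\int|g_j|\,dy\lesssim\varepsilon_j\lesssim t^{-1/2}$. Moreover $\varepsilon_j=o(t^{-1/2})$ if $\alpha_j\le1$. With (10), which also holds for $\tau=0$, this gives uniformly in $x$
$$tG(x)=i\sum_ju_j\,th_j(x)/\sigma_j+o(t^{-1/2}).$$
In Lemma 5, the triangle and the terms with $k\ge4$ are $O(t^{-1/2})$. Hence
$$\mathbb E\exp\Big(i\sum_j\frac{u_jS_j}{\sigma_j}\Big)=\exp\Big(\Lambda_2-\frac{t^3}2\int\Big(\sum_j\frac{u_jh_j}{\sigma_j}\Big)^2+o(1)\Big).\tag{19}$$

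For $0<x\le n$ put $y_j(x)=(x/n)^{\tau_j/d}/\sigma_j$, so that $b_j/\sigma_j=\int_{I_{\alpha_j}}y_j\bar\gamma$. Let $F_1=\sum_{\alpha_j<2}u_jy_j$ and $F_2=\sum_{\alpha_j\ge2}u_jy_j$. Then $\Lambda_2-i\sum_ju_jb_j/\sigma_j$ equals
$$\int\Big(e^{iF_1}-1-i\sum_{\alpha_j<2}u_jy_j\mathbf 1_{I_{\alpha_j}}\Big)\bar\gamma+\int(e^{iF_2}-1-iF_2)\bar\gamma+\int(e^{iF_1}-1)(e^{iF_2}-1)\bar\gamma.$$

For $\alpha_j<2$ we have $y_j(x)\le x^{-1/\alpha_j}$ and $y_j(x)\to a_jx^{-1/\alpha_j}$. Also $\bar\gamma\to1$ pointwise. By dominated convergence, the first integral tends to the exponent of $(a_jZ_{\alpha_j})_j$.

The definition of $\sigma_j$ gives
$$\int_0^1|F_2|\to0,\qquad\sup_{[1,n]}|F_2|\to0,\qquad\int_1^nF_2^2=O(1).$$
So the second integral equals $-\frac12\int_1^nF_2^2\bar\gamma+o(1)$. Together with the quadratic term in (19), it tends to $-\frac12u^{\mathsf T}\Sigma u$.

In the third integral, the part over $(0,M]$ tends to zero for each fixed $M\ge1$. By Cauchy–Schwarz, the rest is $O\big(\sum_{\alpha_j<2}M^{1/2-1/\alpha_j}\big)$. So this integral tends to zero. The limiting characteristic function is the product of the Gaussian and stable ones, and Lévy's continuity theorem finishes the proof. ∎

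## References

1. M. Reitzner, M. Schulte, C. Thäle, *Limit theory for the Gilbert graph*, arXiv:1312.4861.
2. T. Trauthwein, *Quantitative CLTs on the Poisson space via Skorohod estimates and p-Poincaré inequalities*, arXiv:2212.03782.
3. T. Trauthwein, *Multivariate second-order p-Poincaré inequalities*, arXiv:2409.02843.
4. T. Trauthwein, J. E. Yukich, *Second-order Poincaré inequalities and localization on the Poisson space*, arXiv:2605.23292.
5. L. H. Y. Chen, Q.-M. Shao, *Normal approximation under local dependence*, Ann. Probab. 32 (2004).
6. T. Cong, A. Xia, *Normal approximation in total variation for statistics in geometric probability*, arXiv:2011.07781.
7. L. Decreusefond, M. Schulte, C. Thäle, *Functional Poisson approximation in Kantorovich–Rubinstein distance with applications to U-statistics and stochastic geometry*, Ann. Probab. 44 (2016).
8. C. Bhattacharjee, A. Ilienko, B. Jin, I. Molchanov, *From Gaussian to stable and back: Non-Pareto points in growing dimension*, arXiv:2611.01096.
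9. R. L. Dobrushin, B. Tirozzi, *The central limit theorem and the problem of equivalence of ensembles*, Comm. Math. Phys. 54 (1977).
10. O. Penrose, *Convergence of fugacity expansions for classical systems*, in *Statistical Mechanics: Foundations and Applications*, Benjamin, 1967.
11. A. Procacci, S. A. Yuhjtman, *Convergence of Mayer and virial expansions and the Penrose tree-graph identity*, arXiv:1508.07379.
12. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
13. F. Götze, *Asymptotic expansions for bivariate von Mises functionals*, Z. Wahrsch. Verw. Gebiete 50 (1979).
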